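# Near-critical survival of branching Brownian motion in a strip: a Wronskian proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris, Hesse and Kyprianou studied the survival probability of branching Brownian motion in a strip as the width decreases to its critical value. Their proof of its asymptotics uses spines, stopping lines and a backbone decomposition. We give an elementary proof in which one Wronskian yields extinction at and below criticality, the uniform profile and the constant. It needs only a finite offspring mean, gives an error term, and corrects the constant for general offspring laws.

## 1. Introduction

Particles move as independent Brownian motions with drift $-\mu$, where $\mu\ge0$, and are killed on leaving $(0,K)$. At rate $\beta>0$, each particle is replaced at its position by a random number $A$ of children. We assume only that $1<m:=EA<\infty$. Let $p_K(x)$ be the probability that the process started from one particle at $x$ survives forever. Put

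$$
a=(m-1)\beta,\qquad \gamma=\tfrac{\beta}{2}E[A(A-1)]\in(0,\infty],
$$

$$
\lambda(K)=a-\frac{\mu^2}{2}-\frac{\pi^2}{2K^2},\qquad \varphi_K(x)=e^{\mu x}\sin\frac{\pi x}{K}.
$$

Thus $\lambda(K)>0$ exactly when $\mu^2<2a$ and $K>K_0:=\pi/\sqrt{2a-\mu^2}$.

**Theorem.**

**(a)** *If $\lambda(K)>0$, then $p_K>0$ on $(0,K)$. Otherwise $p_K\equiv0$.*

**(b)** *Let $\mu^2<2a$. There are numbers $c_K>0$ such that, as $K\downarrow K_0$,*

$$
\sup_{0<x<K}\left|\frac{p_K(x)}{c_K\,e^{\mu x}\sin(\pi x/K)}-1\right|=O(K-K_0) \tag{1}
$$

*and*

$$
\frac{c_K}{K-K_0}\longrightarrow
\frac{(K_0^2\mu^2+\pi^2)(K_0^2\mu^2+9\pi^2)}{12\,\gamma\,\pi K_0^3\,(e^{\mu K_0}+1)}. \tag{2}
$$

*The limit is $0$ when $\gamma=\infty$.*

The whole proof is in Sections 2 and 3. Two short complements follow. Section 4 determines $c_K$ also when the variance is infinite, and Section 5 deduces the limit of the process conditioned on survival.

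### Previous results

The problem is due to Harris, Hesse and Kyprianou [HHK]. All quotations from that paper, and all comments on it, refer to the arXiv version of December 2012. Assuming $E[A\log^+A]<\infty$, they prove (a). Their main result, Theorem 3, states that

$$
p_K(x)\sim C_K\,e^{\mu x}\sin(\pi x/K_0)\quad\text{uniformly on }(0,K_0), \tag{3}
$$

where $C_K/(K-K_0)$ is the right side of (2) with $a$ in place of $\gamma$.

They obtain the profile from stopping lines and a spine change of measure, following Aïdékon and Harris. For the constant, they construct the backbone of immortal particles, determine its almost sure growth rate, and bound that rate from both sides. They also report an asymptotic expansion of the differential equation, shown to them by Derrida, which "would take some effort to make rigorous". I know of no shorter proof in the literature.

Eigenvalue criteria such as (a) go back to Sevast'yanov [S] and Watanabe [W]; see [P] and [MT] for modern treatments. The differential equation for $p_K$ is classical (cf. [M]). For smooth nonlinearities, small solutions of such equations can be studied by bifurcation from a simple eigenvalue [CR, CC]. That route uses the implicit function theorem in a function space, and one must show separately that $p_K$ lies on the local branch.

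### What is new

Testing an equation against its principal eigenfunction is a classical device. The point here is that the Wronskian behind this test also bounds the oscillation of $p_K/\varphi_K$ up to both endpoints, without any prior knowledge that $p_K$ is small. The proof therefore needs no spine, backbone, compactness argument, bifurcation theorem or uniqueness theorem for the nonlinear equation.

Compared with [HHK], the $A\log A$ assumption is removed, and the error term and the infinite-variance amplitude are new. The Theorem also makes two necessary corrections to (3).

*The constant.* We have $\gamma-a=\frac\beta2E[(A-1)(A-2)]$. So (2) gives exactly the constant of [HHK] when $A\in\{1,2\}$ almost surely, in particular for binary branching. For every other law, $a$ must be replaced by $\gamma$. The discrepancy arises at the end of the proof of their Proposition 6. There the function called $g$ below is linearised as $g(u)\sim au$, whereas $g'(0)=\gamma$.

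*Uniformity.* The ratio of the two sides of (3) is unbounded as $x\uparrow K_0$, because $p_K(K_0)>0$. This is why (1) uses $\sin(\pi x/K)$. Statement (1) implies both valid readings of (3):

- $p_K/c_K\to\varphi_{K_0}$ uniformly on $(0,K_0)$;
- $p_K/(c_K\varphi_{K_0})\to1$ uniformly on $(0,K_0-\delta]$, for every $\delta>0$.

## 2. The equation

We drop $K$ from the notation and write $L=\frac12\frac{d^2}{dx^2}-\mu\frac d{dx}$. Then

$$
L\varphi=(\lambda-a)\varphi. \tag{4}
$$

For $0\le u\le1$, define

$$
H(u)=1-E(1-u)^A,\qquad g(u)=\beta\,E\sum_{j=0}^{A-1}\bigl(1-(1-u)^j\bigr).
$$

Summing the geometric series gives

$$
\beta H(u)=\bigl(m\beta-g(u)\bigr)u. \tag{5}
$$

The function $g$ is continuous and concave, with $g(0)=0$ and $g\le m\beta$. It is strictly increasing because $P(A\ge2)>0$. By monotone convergence, $g(u)/u\uparrow\gamma$ as $u\downarrow0$.

**Lemma.** *The function $p$ belongs to $C^2[0,K]$, vanishes at $0$ and $K$, and satisfies*

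$$
Lp=\bigl(g(p)-a\bigr)p. \tag{6}
$$

*If $\lambda>0$, then $p>0$ on $(0,K)$.*

*Proof.* Let $\xi$ be Brownian motion with drift $-\mu$, let $\tau$ be its exit time from $(0,K)$, and put

$$
Uf(x)=E_x\int_0^\tau\beta e^{-\beta t}f(\xi_t)\,dt .
$$

We use two textbook properties of this resolvent. It has a continuous kernel, so it maps bounded Borel functions into $C[0,K]$. For $f\in C[0,K]$, the function $Uf$ is the unique $w\in C^2[0,K]$ with $(\beta-L)w=\beta f$ and $w(0)=w(K)=0$.

Let $p^{(n)}(x)$ be the probability that generation $n$ is nonempty. Then $p^{(0)}=1$, and conditioning on the first branching gives $p^{(n+1)}=U[H(p^{(n)})]$. Lifetimes and family sizes are finite, and since $m<\infty$ there are only finitely many births in bounded time. So survival means that every generation is nonempty, and $p^{(n)}\downarrow p$. Hence $p=U[H(p)]$. It follows that $p$ is continuous, and then that it is $C^2$ with zero boundary values and $(\beta-L)p=\beta H(p)$. By (5), this is (6).

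If $\lambda>0$, take $w=\delta\varphi$ with $\delta>0$ so small that $w\le1$ and $g(w)\le\lambda$. By (4) and (5),

$$
(\beta-L)w=(m\beta-\lambda)w\le\beta H(w),
$$

so $w\le U[H(w)]$. Since $U$ and $H$ preserve order, induction gives $w\le p^{(n)}$ for all $n$. Thus $p\ge w$. ∎

## 3. Proof of the Theorem

Put $s(x)=\sin(\pi x/K)$, $r=p/\varphi$ and $M=\sup_{(0,K)}r$. We have $M<\infty$, because $p$ is $C^1$ and vanishes at the endpoints, where $\varphi$ has simple zeros. Integrals without limits are over $(0,K)$.

**Step 1: the Wronskian.** Let $W=e^{-2\mu x}(p'\varphi-p\varphi')$. Then $W'=2e^{-2\mu x}(\varphi Lp-pL\varphi)$. By (4) and (6),

$$
W=s^2r',\qquad W'=2\bigl(g(p)-\lambda\bigr)\,rs^2,\qquad W(0)=W(K)=0. \tag{7}
$$

Integrating $W'$ gives

$$
\int g(p)\,rs^2=\lambda\int rs^2. \tag{8}
$$

The left side is positive unless $p\equiv0$. So $\lambda\le0$ forces $p\equiv0$. Together with the Lemma, this proves (a).

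From now on $K\downarrow K_0$, so that

$$
0<\lambda=\frac{\pi^2}{2K_0^2}-\frac{\pi^2}{2K^2}\sim\frac{\pi^2}{K_0^3}(K-K_0). \tag{9}
$$

**Step 2: $r$ is almost constant.** We bound $W$ in two ways. By (7) and (8),

$$
\int|W'|\le2\int\bigl(g(p)+\lambda\bigr)rs^2=4\lambda\int rs^2\le2KM\lambda .
$$

Since $W$ vanishes at both ends, $|W|\le KM\lambda$.

Next, let $b=\max|g(p)-\lambda|$, and note that $b\le m\beta$. Integrate $|W'|\le2Mb\,s^2$ between $x$ and the nearer endpoint. This interval has length $d(x)=\min(x,K-x)\le K/2$, and $s\le s(x)$ on it. Hence $|W(x)|\le KMb\,s(x)^2$.

The two bounds say that

$$
|r'|\le KM\min\bigl(b,\ \lambda/s^2\bigr).
$$

Integrating, and using $s\ge2d/K$, we get for all $x\in(0,K)$

$$
0\le1-\frac{r(x)}M\le2K\int_0^\infty\min\Bigl(b,\frac{\lambda K^2}{4t^2}\Bigr)dt=2K^2\sqrt{b\lambda}. \tag{10}
$$

In particular, $r/M\to1$ uniformly.

**Step 3: the constant.** Let $\nu$ be the probability measure with density proportional to $rs^2$. Then (8) reads $\int g(p)\,d\nu=\lambda$. Since $p=r\varphi$, Step 2 gives

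$$
\frac1M\int p\,d\nu\ \longrightarrow\ I:=\frac2{K_0}\int_0^{K_0}e^{\mu x}\sin^3\frac{\pi x}{K_0}\,dx
=\frac{12\pi^3(e^{\mu K_0}+1)}{(K_0^2\mu^2+\pi^2)(K_0^2\mu^2+9\pi^2)}. \tag{11}
$$

The integral is evaluated using $4\sin^3t=3\sin t-\sin3t$.

Let $\bar p=\max p$. By concavity, $p\,g(\bar p)/\bar p\le g(p)\le\gamma p$. Integrating against $\nu$ gives

$$
\frac{g(\bar p)}{\bar p}\le\frac{\lambda}{\int p\,d\nu}\le\gamma. \tag{12}
$$

Since $\bar p\le e^{\mu K}M$, the first inequality and (11) show that $g(\bar p)=O(\lambda)$. This has two consequences.

First, $b\le\max(\lambda,g(\bar p))=O(\lambda)$, so the right side of (10) is $O(\lambda)$. This is (1) with $c_K=M$.

Second, $\bar p\to0$, so $g(\bar p)/\bar p\to\gamma$. Now (11) and (12) give $M/\lambda\to1/(\gamma I)$, whether $\gamma$ is finite or infinite. By (9), this is (2). ∎

**Remark.** Lemmas 4 and 5 of [HHK] place $\lambda$ between the averages of $g(p)$ with weights $r^2s^2$ and $s^2$. With the intermediate weight $rs^2$, these two inequalities become the identity (8).

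## 4. The amplitude for every offspring law

When $\gamma=\infty$, (2) says only that $c_K=o(K-K_0)$. The same identity determines $c_K$ in all cases. Let $\sigma$ be the probability measure $\frac2Ks(x)^2\,dx$ on $(0,K)$.

**Proposition.** *For $K>K_0$ close to $K_0$, the equation*

$$
\int g(c\varphi)\,d\sigma=\lambda \tag{13}
$$

*has a unique root $c\in(0,e^{-\mu K})$. Statements (1) and (2) hold with $c_K$ equal to this root.*

*Proof.* The left side of (13) is continuous and strictly increasing in $c$. It vanishes at $c=0$, and its value at $c=e^{-\mu K}$ stays bounded away from $0$ as $K\downarrow K_0$. So the root exists and is unique. It remains to show that $c/M=1+O(\lambda)$.

Define an increasing homeomorphism $h$ of $(0,K)$ by $\nu(0,h(x))=\sigma(0,x)$. It carries $\sigma$ to $\nu$, so

$$
\int g(p\circ h)\,d\sigma=\lambda=\int g(c\varphi)\,d\sigma .
$$

The two integrands are continuous, so they agree at some $x\in(0,K)$. With $y=h(x)$, this means $c=r(y)\varphi(y)/\varphi(x)$. We know that $r(y)/M=1+O(\lambda)$, so we need only compare $\varphi(y)$ with $\varphi(x)$.

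Let $\ell(z)=\log\bigl(\sigma(0,z)/\sigma(z,K)\bigr)$. Since $\ell(x)=\log\bigl(\nu(0,y)/\nu(y,K)\bigr)$ and $d\nu/d\sigma$ is proportional to $r$,

$$
|\ell(x)-\ell(y)|\le\log(\sup r/\inf r)=O(\lambda).
$$

The $\sigma$-mass between $z$ and the nearer endpoint is at most $\frac2Kd(z)s(z)^2\le s(z)^3$. Therefore

$$
\ell'(z)=\frac{2s(z)^2}{K\sigma(0,z)\sigma(z,K)}\ge\frac2{Ks(z)},
\qquad
|(\log\varphi)'|\le\frac{\mu+\pi/K}{s}\le\frac{\mu K+\pi}2\,\ell'.
$$

Integrating between $x$ and $y$ gives $\varphi(y)/\varphi(x)=1+O(\lambda)$. ∎

**Example.** For $0<\theta\le1$, take

$$
Ez^A=1-(1+\theta)(1-z)+(1-z)^{1+\theta}.
$$

Then $m=1+\theta$ and $g(u)=\beta u^\theta$, so

$$
c_K=\Bigl(\frac{\lambda}{\beta\int\varphi^\theta\,d\sigma}\Bigr)^{1/\theta}\asymp(K-K_0)^{1/\theta}.
$$

The case $\theta=1$ is binary branching. For $\theta<1$ we have $P(A=k)=O(k^{-2-\theta})$. Thus $E[A\log^+A]<\infty$, but the survival probability is not of order $K-K_0$.

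## 5. The process conditioned on survival

We finally recover Theorem 4 of [HHK], again assuming only a finite mean. As in [HHK], we pass to the limit in the conditional density. The limit is identified by the standard size-biasing computation [ChR, LPP], which we include.

Let $X^K$ denote the process in $(0,K)$, viewed as a path of finite measures on $\mathbb R$. Write $q_k=P(A=k)$ and $\tilde q_k=(k+1)q_{k+1}/m$. Define $X^*$ as follows. An immortal particle starts from $x$ and moves with generator

$$
\frac12\frac{d^2}{dy^2}+\frac\pi{K_0}\cot\Bigl(\frac{\pi y}{K_0}\Bigr)\frac d{dy}.
$$

At rate $m\beta$, it launches from its position a random number, with law $\tilde q$, of independent copies of $X^{K_0}$.

**Corollary.** *Fix $x\in(0,K_0)$ and $T>0$. As $K\downarrow K_0$, the law of $(X^K_t)_{t\le T}$, started from $x$ and conditioned to survive forever, converges weakly in the Skorokhod topology to the law of $(X^*_t)_{t\le T}$.*

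*Proof.* Construct all the $X^K$ from one branching Brownian motion without killing. Let $N^K$ be the set of particles of $X^K$ at time $T$, and let $x_u$ be their positions. On the history up to time $T$, conditioning on the survival of $X^K$ has density

$$
D_K=\frac{1-\prod_{u\in N^K}\bigl(1-p_K(x_u)\bigr)}{p_K(x)}.
$$

Almost surely, only finitely many particles are born before $T$, each particle that hits $K_0$ crosses it immediately, and the jumps of $X^{K_0}$ occur at distinct times different from $T$. So for $K$ close to $K_0$, the process $X^K$ differs from $X^{K_0}$ on $[0,T]$ only through delays in finitely many killing times, and these delays tend to $0$. Hence $X^K\to X^{K_0}$ almost surely, and eventually $N^K=N^{K_0}$. By the Theorem,

$$
D_K\longrightarrow D:=\sum_{u\in N^{K_0}}\frac{\varphi_{K_0}(x_u)}{\varphi_{K_0}(x)}\quad\text{almost surely.}
$$

To identify the measure with density $D$, regard the summation index $u$ as a marked particle. Suppose its ancestral line branches at times $t_1<\dots<t_n$ into $k_1+1,\dots,k_n+1$ children. Counting the choices of the marked child, this history has weight

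$$
e^{-\beta T}\prod_i\beta(k_i+1)q_{k_i+1}\,dt_i
=e^{aT}\cdot e^{-m\beta T}\prod_i m\beta\,\tilde q_{k_i}\,dt_i .
$$

This is $e^{aT}$ times the law of a Poisson process of rate $m\beta$ with independent marks of law $\tilde q$. The path $\xi$ of the marked line is therefore weighted by

$$
e^{aT}\,\mathbf 1_{\{\tau>T\}}\,\varphi_{K_0}(\xi_T)/\varphi_{K_0}(x),
$$

where $\tau$ is now the exit time from $(0,K_0)$. Since $L\varphi_{K_0}=-a\varphi_{K_0}$, this weight has mean one. It defines the Doob transform with drift $-\mu+\varphi_{K_0}'/\varphi_{K_0}=\frac\pi{K_0}\cot\frac{\pi y}{K_0}$. The unmarked subtrees are not reweighted.

Thus $ED=1$, and under the density $D$ the process $X^{K_0}$ has the law of $X^*$ on $[0,T]$. By Scheffé's lemma, $D_K\to D$ in $L^1$. Therefore $E[\Phi(X^K)D_K]\to E[\Phi(X^{K_0})D]$ for every bounded continuous functional $\Phi$ of the path on $[0,T]$. ∎
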